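\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}\newcommand{\PP}{\mathbb P}\newcommand{\XX}{\mathbb X}
\newcommand{\OO}{\mathcal O}\newcommand{\OG}{\mathrm O}\newcommand{\II}{\mathrm{II}}
\newcommand{\dotz}{{\cdot 0}}\newcommand{\dotinf}{{\cdot\infty}}
\newcommand{\Con}{\mathbf C}\newcommand{\weyl}{\boldsymbol w}
\newcommand{\intf}[1]{\langle #1\rangle}\newcommand{\vep}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\ch}{ch}\DeclareMathOperator{\Hom}{Hom}
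\DeclareMathOperator{\Cen}{Cen}\DeclareMathOperator{\Alb}{Alb}

\begin{document}
\title{The Conway chamber as a nef cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Conway chamber is the fundamental domain of the Weyl group of the even unimodular hyperbolic lattice of rank $26$. Its symmetry group is the affine Conway group. It has been studied as the nef cone of a fictitious K3 surface.

We prove that this chamber is not the nef cone of any smooth projective surface, in any characteristic. It follows that the chamber of $\II_{1,8k+1}$ is the nef cone of a surface if and only if $k\le 2$.

We then construct a smooth projective variety of higher dimension whose nef cone is linearly isomorphic to the Conway chamber, and whose full automorphism group is the affine Conway group. The Leech roots become the sections of a fibration in abelian varieties.
\end{abstract}
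\maketitle

\section{Introduction}
\subsection{Main results}
Let $\Lambda$ be the Leech lattice, and let $\dotz=\OG(\Lambda)$ act on it from the right. We write the elements of $L_{26}:=U\oplus\Lambda(-1)$ as $(a,b,x)$, with the intersection form $ab'+a'b-\intf{x,x'}$. The \emph{Leech roots} are the vectors
\[
r(\lambda):=\bigl(|\lambda|^2/2-1,\;1,\;\lambda\bigr)\qquad(\lambda\in\Lambda).
\]
By a theorem of Conway~\cite{Conway}, the cone
\[
\Con:=\{\,y\in L_{26}\otimes\RR \mid \intf{y,r(\lambda)}\ge0\ \text{ for all }\lambda\in\Lambda\,\}
\]
is the closure of a fundamental domain for the Weyl group of $L_{26}$ in a positive cone, and every Leech root defines a wall of it. We call $\Con$ the \emph{Conway chamber}. Its stabilizer in $\OG(L_{26})$ is the \emph{affine Conway group} $\dotinf=\dotz\ltimes\Lambda$, which acts by $r(\lambda)^{(g,\tau)}=r(\lambda^g+\tau)$.

Shimada~\cite{Shimada} views $\Con$ and $\dotinf$ as the nef cone and the automorphism group of a \emph{virtual} K3 surface. No K3 surface has Picard number $26$. The Picard numbers of other surfaces are unbounded, however, so one can ask whether some actual variety has this geometry. We answer this question. For a smooth projective variety $X$, let $N^1(X)$ be the real vector space of numerical divisor classes.

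Our first result excludes all surfaces.

\begin{theorem}\label{thm:main1}
Let $X$ be a smooth projective surface over an algebraically closed field. There is no isometric embedding $L_{26}\otimes\RR\hookrightarrow N^1(X)$ that sends every Leech root to a positive multiple of the class of an irreducible curve. In particular, $\Nef(X)$ is not isometric to $\Con$.
\end{theorem}

No assumption is made on the Kodaira dimension, the irregularity or the automorphisms of $X$, nor on the genera of the curves. The positive multiple may vary with the root.

\begin{corollary}\label{cor:unimodular}
A closed fundamental chamber of the Weyl group of $\II_{1,8k+1}$ is isometric to the nef cone of a smooth projective surface if and only if $k\le2$.
\end{corollary}

Our second result gives a realization in higher dimension.

\begin{theorem}\label{thm:main2}
There is a smooth complex projective variety $\XX$, fibered over a smooth curve with an abelian variety as generic fiber, that has the following properties.
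\begin{enumerate}[label={\rm(\roman*)}]
\item The Mordell--Weil group is $\Lambda$. Let $\sigma_\lambda$ be the section given by $\lambda\in\Lambda$.
\item There is an isomorphism $N^1(\XX)\cong L_{26}\otimes\RR$ under which $D\cdot\sigma_\lambda=\intf{D,r(\lambda)}$ for all $D$ and $\lambda$.
\item This isomorphism identifies $\Nef(\XX)$ with $\Con$.
\item The group $\Aut(\XX)$ is $\dotinf$, with its natural action on $L_{26}\otimes\RR$.
\end{enumerate}
\end{theorem}

In~\cite{Shimada} it is shown that $\dotinf$ has nine conjugacy classes of involutions. Their invariant parts in $\Con$ are also studied there, and one of them is viewed as the nef cone of a virtual Enriques surface. These are now statements about $\XX$ and its quotients.

\begin{corollary}\label{cor:quotient}
Let $\gamma=(\vep,\tau)\in\dotinf$ be an involution with $\vep\ne-1$. Then $\gamma$ acts freely on $\XX$. The nef cone of $\XX/\intf{\gamma}$ is the $\gamma$-invariant part of $\Con$, and its automorphism group is $\Cen(\dotinf,\gamma)/\intf{\gamma}$.
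\end{corollary}

The analogy with K3 surfaces remains incomplete in three respects. The dimension of $\XX$ is very large, and we prove only that it cannot be $2$ (Remark~\ref{rem:dim}). The isomorphism in (ii) is linear and equivariant, but we do not recover the form of $L_{26}$ from intersection numbers on $\XX$. Finally, we do not decide whether $\Con$ is the nef cone of a variety with trivial canonical class.

\subsection{Earlier work}
The nef cone of a surface is bounded by hyperplanes in a hyperbolic space that meet at non-obtuse angles; see Totaro's survey~\cite{TotaroSurvey}. The Conway chamber satisfies this condition. Its sections by sublattices are the basis of the Borcherds method, and they give the nef cones of many K3 surfaces, up to Picard number $22$ in characteristic $2$~\cite{DK}. Elkies~\cite{Elkies} found an elliptic curve over a function field of characteristic $2$ whose Mordell--Weil lattice is similar to $\Lambda$. Theorem~\ref{thm:main1} shows that, on such a surface, the sections can never meet in the way the Leech roots do.

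The proof of Theorem~\ref{thm:main1} starts from Totaro's theorem on disjoint divisors~\cite{Totaro} (see also~\cite{BPS}). The way we pass from pencils to a map to $\PP^2$ is modeled on the quadratic relations in the Cox rings of del Pezzo surfaces~\cite{BP}.

For Theorem~\ref{thm:main2} we use the Godeaux--Serre construction~\cite{Serre} and the positivity lemma of Bayer and Macr\`\i~\cite{BM}. The method of locating the largest wall for a moduli space of sheaves is due to earlier authors; see \cite{Woolf} and \cite{BHL}. In our setting, that wall is determined by the closest vector problem in $\Lambda$.

\subsection{Plan of the paper}
Section~\ref{sec:prelim} collects the facts about $\Lambda$ and the results from algebraic geometry that we need. Theorem~\ref{thm:main1} and Corollary~\ref{cor:unimodular} are proved in Section~\ref{sec:surface}. In Section~\ref{sec:construction} we construct a family of Jacobians. In Section~\ref{sec:nef} we compute its nef cone, and we prove Theorem~\ref{thm:main2} and Corollary~\ref{cor:quotient}.

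\section{Preliminaries}\label{sec:prelim}
\subsection{Holes of the Leech lattice}
We put $\weyl:=(1,0,0)$, and we note that
\[
\intf{r(\lambda),r(\mu)}=|\lambda-\mu|^2/2-2 .
\]
In this paper, a \emph{hole} is a point $c\in\frac12\Lambda$ such that $2c$ is congruent modulo $2\Lambda$ to a vector of norm $8$. These are the deep holes of type $A_1^{24}$~\cite[Chapters 10 and 23]{CS}. The \emph{vertices} of $c$ are the $48$ lattice points at distance $\sqrt2$ from $c$. They form $24$ \emph{opposite pairs} $c\pm u_i$, where the $u_i$ are mutually orthogonal. The vector
\begin{equation}\label{eq:fc}
f_c:=r(c+u_i)+r(c-u_i)=2r(0)+(0,0,2c)+(|c|^2+2)\weyl
\end{equation}
does not depend on $i$, and we have
\begin{equation}\label{eq:fcprod}
\intf{f_c,r(\lambda)}=|\lambda-c|^2-2,\qquad \intf{f_c,f_{c'}}=2|c-c'|^2 .
\end{equation}
The roots $r(\lambda)$ at the vertices of $c$ span the hyperplane $f_c^{\perp}$. Two of them have product $2$ if the vertices are opposite, and product $0$ if they are distinct and not opposite.

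\subsection{Sublattices isomorphic to $E_8(2)$}\label{subsec:E8}
The lattice $\Lambda$ has finitely many sublattices $M\cong E_8(2)$. An \emph{$M$-hole} is a point $c\in\frac12M$ such that $2c$ is congruent modulo $2M$ to a vector of norm $8$. It is a hole, and the group $\OG(M)\ltimes M$ permutes the $M$-holes transitively.

Let $\vep_1,\dots,\vep_8$ be orthogonal vectors of norm $2$ with respect to which $M$ has the standard coordinates of $E_8$. Then $c=\vep_1$ is an $M$-hole, and its vertices in $M$ are the points $c\pm\vep_j$. The $M$-holes at distance $1$ from $c$ are called its \emph{neighbors}. They are the points
\begin{equation}\label{eq:neighbor}
c+u,\qquad u=\tfrac14\textstyle\sum_j s_j\vep_j,\qquad s_j=\pm1,\qquad \prod_j s_j=1 .
\end{equation}
The eight points $\lambda=c+s_j\vep_j$ are vertices of both $c$ and $c':=c+u$, and they satisfy
\begin{equation}\label{eq:shared}
\textstyle\sum_\lambda(\lambda-c')=4(c-c').
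\end{equation}

Let $N_M\subset L_{26}$ be the lattice generated by $\kappa:=2\weyl$, $r(0)$ and $M$. We equip it with the form $y\cdot y':=\frac12\intf{y,y'}$. It is the odd unimodular lattice of signature $(1,9)$. We fix an orthogonal basis $\ell,e_1,\dots,e_9$ with
\[
\ell\cdot\ell=1,\qquad e_i\cdot e_i=-1,\qquad \kappa=3\ell-\textstyle\sum e_i,\qquad e_9=r(0).
\]
The vectors $e\in N_M$ with $e\cdot e=-1$ and $e\cdot\kappa=1$ are exactly the $r(\lambda)$ with $\lambda\in M$. Since $\ell-e_i=e_j+(\ell-e_i-e_j)$, each $\ell-e_i$ is of the form $f_c$ for an $M$-hole $c$.

The group $\OG(M)\ltimes M$ acts on $N_M$ as the group generated by the reflections in $e_i-e_{i+1}$ and $\ell-e_1-e_2-e_3$. Each of these reflections fixes the hole of $\ell-e_1$ or sends it to a neighbor. Hence any two $M$-holes are joined by a chain of neighbors.

\begin{lemma}\label{lem:octads}
Let $M\cong E_8(2)$ consist of the vectors of $\Lambda$ supported on an octad, and let $D\subset M$ be a sublattice isomorphic to $D_4(2)$. Then there are a sublattice $M'\cong E_8(2)$ of $\Lambda$ containing $D$, and vectors $\lambda\in M'$ and $\mu\in M$, such that $\intf{r(\lambda),r(\mu)}=1$.
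\end{lemma}
\begin{proof}
The stabilizer of $M$ in $\dotz$ acts on $M$ through the derived group of $W(E_8)$~\cite[Section 6.2]{Shimada}. This group is transitive on the sublattices of type $D_4$. We may therefore assume that $D$ consists of the vectors supported on a tetrad in the octad.

Let $M'$ be given by a second octad containing this tetrad. We use the standard coordinates, in which the inner product is $\frac18\sum x_iy_i$. Let $\mu$ have all entries $2$ on the first octad. Let $\lambda$ have entries $(2,2,2,-2)$ on the tetr and also on the rest of the second octad. Then $|\lambda-\mu|^2=6$.
\end{proof}

\subsection{Results from algebraic geometry}\label{subsec:AG}
The following results on complex varieties are used in Sections~\ref{sec:construction} and~\ref{sec:nef}.

\begin{enumerate}
\item[(L)] \cite[Part II, 1.2]{GM} Let $V$ be a smooth connected variety, and let $V\to\PP^N$ be a morphism with finite fibers. Let $V'$ be the preimage of a general linear subspace, of dimension $k\ge1$. Then $\pi_i(V')\to\pi_i(V)$ is bijective for $i<k$.
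\item[(NL)] \cite{RS} Let $V$ be a smooth projective threefold, and let $f\colon V\to\PP^N$ be a finite morphism such that $(f_*K_V)(1)$ is globally generated. If $V'$ is the preimage of a very general hyperplane, then $\Pic V\to\Pic V'$ is an isomorphism.
\end{enumerate}
Suppose that a finite group acts freely on $V$. We apply (NL) to the quotient map, followed by the embedding given by a high power of an ample line bundle. Then $V'$ is an invariant surface.

Next, let $S$ be a smooth projective surface, $h$ an ample class and $\beta\in\NS(S)\otimes\QQ$. We put $\ch^\beta:=e^{-\beta}\ch$. For each $t>0$ there is a Bridgeland stability condition $\sigma_t$ on $S$ with central charge
\[
Z_t=-\ch_2^\beta+\tfrac12t^2h^2\ch_0+\sqrt{-1}\,t\,h\cdot\ch_1^\beta .
\]
Its heart $\mathcal A$ does not depend on $t$. The objects of $\mathcal A$ have cohomology in degrees $-1$ and $0$, and their cohomology in degree $-1$ is torsion-free. A non-zero torsion-free quotient of a sheaf in $\mathcal A$ has $h\cdot\ch_1^\beta>0$. See~\cite[Section 6]{MS} for these facts and for (S1) and (S2) below.

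\begin{enumerate}
\item[(S1)] A $\sigma_t$-semistable object satisfies $(h\cdot\ch_1^\beta)^2\ge2h^2\ch_0\ch_2^\beta$.
\item[(S2)] Let $F$ be a stable sheaf of pure dimension one with $\ch_2^\beta(F)=0$. It is $\sigma_t$-stable for $t\gg0$. If it is not $\sigma_{t_0}$-semistable, then for some $t>t_0$ there is an exact sequence $0\to E\to F\to Q\to0$ in $\mathcal A$. Here $E$ and $Q$ are $\sigma_t$-semistable of the same phase as $F$, and $\ch_0(E)\ne0$.
\item[(S3)] \cite[Sections 3 and 4]{BM} Let a projective variety carry a quasi-universal family of $\sigma_t$-semistable objects of class $v$. Then it has a nef class whose degree on a smooth curve $T$ is
\[
\operatorname{Im}\bigl(-Z_t(Rp_{S*}\mathcal F)/Z_t(v)\bigr).
\]
Here $\mathcal F$ is a family on $S\times T$ inducing the map from $T$.
\end{enumerate}

\section{Proof of Theorem~\ref{thm:main1}}\label{sec:surface}
We argue by contradiction. Suppose that $L_{26}\otimes\RR$ is embedded isometrically in $N^1(X)$, and that there are irreducible curves $C_\lambda$ with
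\[
C_\lambda\equiv m_\lambda\,r(\lambda),\qquad m_\lambda>0 .
\]
Intersection numbers of curves are integers. Hence $m_\lambda\ge1/\sqrt2$, and all the ratios $m_\lambda/m_\mu$ are rational.

In Sections~\ref{subsec:fib} and~\ref{subsec:far} we attach a fibration of $X$ to each hole, and we show that the fibrations are uniform in a suitable region of $\Lambda$. In Section~\ref{subsec:rational} we use them to map $X$ to rational surfaces. A comparison of two such maps gives the contradiction in Section~\ref{subsec:compare}.

\subsection{The fibration attached to a hole}\label{subsec:fib}
\begin{lemma}\label{lem:fib}
For each hole $c$ there is a morphism $p_c\colon X\to B_c$ onto a smooth curve, with connected fibers, whose fiber class is $a_cf_c$ for some $a_c>0$. For each opposite pair $\lambda,\lambda'$ of vertices, the divisor
\[
(a_c/m_\lambda)\,C_\lambda+(a_c/m_{\lambda'})\,C_{\lambda'}
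\]
is a fiber. In particular, $a_c/m_\lambda$ is a positive integer.
\end{lemma}
\begin{proof}
We follow~\cite{Totaro}; the argument works in any characteristic. A common multiple of the divisors $C_\lambda/m_\lambda+C_{\lambda'}/m_{\lambda'}$ gives integral divisors $\Delta_1,\dots,\Delta_{24}$. They are connected, pairwise disjoint and numerically equivalent. A positive multiple $\delta$ of $\Delta_1-\Delta_2$ lies in the abelian variety $P:=\Pic^0(X)_{\rm red}$, and it is trivial on $\Delta_3$. Consider the restriction map from $P$ to the Jacobians of the normalized components of $\Delta_3$.

If its kernel is finite, then $\delta$ has finite order. So multiples of $\Delta_1$ and $\Delta_2$ are fibers of a morphism to $\PP^1$.

Otherwise the kernel contains a non-zero abelian subvariety $P_1$. The non-constant morphism $X\to\Alb(X)\to P_1^\vee$ then contracts $\Delta_3$. By the Hodge index theorem, the pull-back of an ample class is proportional to $\Delta_3$. Hence the image is a curve.

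In both cases we take the Stein factorization. The fiber class is proportional to $f_c$. Each $\Delta_i$ is vertical and connected with $\Delta_i^2=0$, so it is a rational multiple of a fiber.
\end{proof}

\begin{lemma}\label{lem:P1}
We have $B_c\cong\PP^1$ for all but finitely many holes $c$.
\end{lemma}
\begin{proof}
Let $J_c$ be the Jacobian of $B_c$. An irreducible curve $C\subset X$ defines a homomorphism $P\to\Alb(X)$ through the Jacobian of its normalization. The additive extension of this construction to divisors depends only on the numerical class. Composing with $J_c\to P$ and $\Alb(X)\to J_{c'}$, we get a linear map
\[
\theta_{c,c'}\colon N^1(X)\to\Hom(J_c,J_{c'})\otimes\RR .
\]
It vanishes on the curves contracted by $p_c$ or by $p_{c'}$. Hence it vanishes on the hyperplanes $f_c^\perp$ and $f_{c'}^\perp$ of $L_{26}\otimes\RR$. If $c\ne c'$, it therefore vanishes on all of $L_{26}\otimes\RR$. On the other hand, $\theta_{c,c}(C)$ is multiplication by the degree of $C$ over $B_c$.

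Given finitely many holes, we choose a point $\lambda$ that is a vertex of none of them. The composite $\prod J_c\to P\to\prod J_c$ defined by $C_\lambda$ is then an isogeny. Hence $\sum\dim J_c\le\dim P$.
\end{proof}

\subsection{Holes far from the origin}\label{subsec:far}
A translation of $\Lambda$ induces an isometry of $L_{26}$. We are therefore free to translate the indices of the curves $C_\lambda$.

\begin{proposition}\label{prop:far}
Let $R>0$. After a translation of the indices, the following holds for every sublattice $M\cong E_8(2)$. If $c$ and $c'$ are neighboring $M$-holes with $|c|,|c'|\le R$, then $B_c\cong\PP^1$ and $a_c=a_{c'}$.
\end{proposition}
\begin{proof}
We fix an ample class $H$. The function $\lambda\mapsto H\cdot r(\lambda)$ is positive, and the projection of $H$ to $L_{26}\otimes\RR$ has positive square. After scaling $H$, we therefore have
\[
H\cdot r(\lambda)=|\lambda-z|^2+b
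\]
for some $z\in\Lambda\otimes\RR$ and $b\in\RR$.

Let $c$ be a hole with $B_c\cong\PP^1$. For its vertices we put $k_\lambda:=a_c/m_\lambda$, and we call $\lambda$ \emph{multiple} if $k_\lambda\ge2$. The differential of $p_c$ is not zero, because the function field of $B_c$ is algebraically closed in that of $X$. It vanishes along $C_\lambda$ to order at least $k_\lambda-1$. Hence $\Omega^1_X$ has an invertible subsheaf of class
\[
a_c\Bigl(-2f_c+\sum_\lambda(1-1/k_\lambda)\,r(\lambda)\Bigr).
\]
The $H$-degrees of the invertible subsheaves of $\Omega^1_X$ are bounded above, and $a_c\ge1/\sqrt2$. So there is a constant $A>0$, independent of $c$, such that
\begin{equation}\label{eq:slope}
\Bigl(\sum_\lambda\bigl(1-\tfrac1{k_\lambda}\bigr)-4\Bigr)\bigl(|c-z|^2+2+b\bigr)
+2\sum_\lambda\bigl(1-\tfrac1{k_\lambda}\bigr)\intf{\lambda-c,\,c-z}\le A .
\end{equation}
If $|c-z|$ is large, this forces $\sum(1-1/k_\lambda)<4+1/6$. Consequently:
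\begin{enumerate}
\item[($*$)] If $c$ is far from $z$ and has at least eight multiple vertices, then it has exactly eight. They all have $k_\lambda=2$, and their sum satisfies $\intf{\sum(\lambda-c),\,c-z}\le A$.
\end{enumerate}

We choose $\lambda_0\in\Lambda$ so that $|\intf{v,\lambda_0-z}|$ is very large for every minimal vector $v$ of $\Lambda$, and we translate $\lambda_0$ to the origin. Lemma~\ref{lem:P1} and ($*$) then apply to all the holes of distance at most $R+2$ from the origin.

Let $c$ and $c'=c+u$ be neighboring $M$-holes in this region, and suppose that $a_c<a_{c'}$. Their eight common vertices satisfy $m_\lambda\le a_c<a_{c'}$, so they are multiple vertices of $c'$. By ($*$) and~\eqref{eq:shared}, they are all the multiple vertices of $c'$, and
\begin{equation}\label{eq:inner}
\intf{-u,\;c+u-z}\le A/4 .
\end{equation}
By~\eqref{eq:shared} again, $c$ is the only neighbor of $c'$ with a smaller value of $a$.

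Now suppose that $|c|\le R$. If we change two of the signs $s_j$ in~\eqref{eq:neighbor}, we obtain a common neighbor $c''$ of $c$ and $c'$. By the last remark, $a_{c''}\ge a_{c'}>a_c$. Repeating this four times, we get $a_{c-u}>a_c$. Thus~\eqref{eq:inner} holds for both $u$ and $-u$, so that
\[
|\intf{u,c-z}|\le A/4+1 .
\]
Since $2u$ is a minimal vector, this contradicts the choice of $\lambda_0$.
\end{proof}

For each $M$, consider the nine holes given by the vectors $\ell-e_i$, together with the $M$-holes of norm $2$. We join them by chains of neighbors. There are finitely many $M$, so all these chains lie in a ball of some radius $R$. We apply Proposition~\ref{prop:far} with this $R$. Then, for each $M$, all these holes have $B_c\cong\PP^1$ and a common value $a_c=:a_M$.

\subsection{Morphisms to rational surfaces}\label{subsec:rational}
\begin{proposition}\label{prop:Y}
For each $M\cong E_8(2)$ there is a morphism $\varphi_M\colon X\to Y_M$ of degree $2a_M^2$, where $Y_M$ is the blow-up of $\PP^2$ at nine distinct points. There is an identification $\NS(Y_M)=N_M$ under which $-K_{Y_M}=\kappa$ and $\varphi_M^*y\equiv a_My$. Moreover:
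\begin{enumerate}[label={\rm(\roman*)}]
\item For $\lambda\in M$, the class $r(\lambda)$ contains a $(-1)$-curve $R_\lambda$, and $\varphi_M^*R_\lambda=(a_M/m_\lambda)\,C_\lambda$.
\item An effective class on $Y_M$ that is orthogonal to $\kappa$ is a multiple of $\kappa$. In particular, no three of the nine points are collinear.
\item For an $M$-hole $c$, the system $|f_c|$ is a conic bundle. Its singular fibers are the eight curves $R_\lambda+R_{\lambda'}$ given by the opposite pairs in $M$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $E_i$ and $E_{ij}$ be the divisors $(a_M/m_\lambda)C_\lambda$ for which $r(\lambda)=e_i$ and $r(\lambda)=\ell-e_i-e_j$, respectively. For fixed $i$, the eight divisors $E_j+E_{ij}$ are fibers of a morphism to $\PP^1$, by Lemma~\ref{lem:fib}. Hence all the divisors $E_i+E_j+E_{ij}$ are linearly equivalent. Let $x_{ij}$ be sections of one line bundle that define them.

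The $x_{ij}$ with fixed $i$ span a space $V_i$ of dimension $2$. Any two of them form a basis of $V_i$, and the base ideal of $V_i$ is $\OO(-E_i)$. The space $V:=V_1+V_2$ has dimension $3$. It contains every $V_i$, because $V_i$ is spanned by $x_{1i}$ and $x_{2i}$ for $i\ge3$. It has no base points, because $E_1\cap E_2=\emptyset$.

We obtain a morphism $X\to\PP^2$, and the $V_i$ are the pencils of lines through nine distinct points. The ideal of the $i$th point pulls back to $\OO(-E_i)$, so the morphism lifts to the blow-up $Y_M$. The formula for $\varphi_M^*$ holds on the basis $\ell,e_1,\dots,e_9$. The degree is $(\varphi_M^*\ell)^2=2a_M^2$.

(i) By Riemann--Roch, the class $r(\lambda)$ contains an effective divisor $R_\lambda$. Its pull-back is effective and numerically proportional to the irreducible curve $C_\lambda$. As $C_\lambda^2<0$, the pull-back is a multiple of $C_\lambda$. So $R_\lambda$ has irreducible support. It is reduced because its class is primitive.

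(ii) Such a class has the form $j\kappa+\delta$ with $\delta\in M$. If $\delta\ne0$, it has negative intersection with infinitely many of the curves $R_\lambda$, which is impossible.

(iii) The eight curves are connected, pairwise disjoint and linearly equivalent, so they are fibers of a morphism to $\PP^1$. Contracting one component of each gives a surface of Picard number $2$ with a smooth rational fiber. This is a $\PP^1$-bundle.
\end{proof}

\subsection{Comparison of two morphisms}\label{subsec:compare}
Let $K_M$ be the function field of $Y_M$, regarded as a subfield of the function field of $X$.

Let $D\subset M$ be isomorphic to $D_4(2)$. We choose the coordinates of Section~\ref{subsec:E8} so that $D\otimes\RR$ is spanned by $\vep_1,\dots,\vep_4$. Consider the $M$-holes $c=\frac12v+\delta$ with $v,\delta\in D$ and $|v|^2=8$. Let $K_D\subset K_M$ be the subfield generated by the pencils $|f_c|$ of these holes.

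Each of these holes has four opposite pairs of vertices in $D$. By Proposition~\ref{prop:Y}(i), the pull-backs of the pencils to $X$ depend only on $D$ and the number $a_M$. Hence so does $K_D$.

\begin{lemma}\label{lem:KD}
There is a sublattice $D\cong D_4(2)$ of $M$ with $K_D=K_M$.
\end{lemma}
\begin{proof}
Suppose that $K_D\ne K_M$ for some $D$. We claim that $Y_M$ then has an automorphism that fixes $\kappa$ and $r(0)$, acts trivially on $D$, and acts as $-1$ on the orthogonal complement of $D$ in $M$.

Let $q_1,q_2\colon Y_M\to\PP^1$ be the conic bundles of the holes
\[
c_1=\vep_1,\qquad c_2=\tfrac12(\vep_1+\vep_2+\vep_3+\vep_4).
\]
By~\eqref{eq:fcprod} we have $f_{c_1}\cdot f_{c_2}=2$. So $q:=(q_1,q_2)$ has degree $2$, and $K_D$ is the function field of its target.

The map $q$ is separable. Indeed, $dq_i$ gives a map $\OO(-2f_{c_i})\to\Omega^1_{Y_M}$ that vanishes at only eight points. If $dq_1\wedge dq_2$ were zero, these two saturated subsheaves would coincide. This is impossible because $f_{c_1}\ne f_{c_2}$. Let $\tau$ be the non-trivial automorphism of $K_M$ over $K_D$.

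By~\eqref{eq:fc}, the classes $f_c$ of the pencils defining $K_D$ span the same space as $\kappa$, $r(0)$ and $D$. By Proposition~\ref{prop:Y}(ii), no curve is orthogonal to this space. Hence finitely many of the pencils define a finite morphism from $Y_M$, and $Y_M$ is the normalization of its image in $K_M$. It follows that $\tau$ is a regular automorphism, and that it fixes $\kappa$, $r(0)$ and $D$.

For $5\le j\le8$, the curves $R_{c_1+\vep_j}$ and $R_{c_1-\vep_j}$ form a fiber of $q_1$. Each has degree $1$ with respect to $q_2$, by~\eqref{eq:fcprod}. So $q$ maps them onto the same curve, and $\tau$ exchanges them. Thus $\tau$ acts as $-1$ on $\vep_5,\dots,\vep_8$, and the claim is proved.

Now suppose that $K_D\ne K_M$ for every $D$. The involutions just found generate a normal subgroup of $\OG(M)=W(E_8)$ that is not contained in $\{\pm1\}$. Such a subgroup contains the derived group of $W(E_8)$. Hence some automorphism of $Y_M$ permutes $e_1,e_2,e_3$ cyclically and fixes $\ell,e_4,\dots,e_9$. It comes from a non-trivial automorphism of $\PP^2$ that fixes six points, no three of which are collinear. This is impossible.
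\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
Let $M$ be the lattice of an octad, and let $D$ be as in Lemma~\ref{lem:KD}. Let $M'$, $\lambda$ and $\mu$ be as in Lemma~\ref{lem:octads}.

Half of a vector of norm $8$ in $D$ is both an $M$-hole and an $M'$-hole, and it has norm $2$. Hence $a_M=a_{M'}=:a$, and therefore $K_M=K_D\subset K_{M'}$. Both fields have index $2a^2$ in the function field of $X$, so
\[
K_M=K_{M'} .
\]

We put $\Delta:=(a/m_\lambda)\,C_\lambda$, which is the pull-back of a $(-1)$-curve by $\varphi_{M'}$. Then $\varphi_{M'*}\Delta$ is $2a^2$ times that curve. The morphism $\varphi_M$ does not contract $C_\lambda$, because $C_\lambda\cdot\varphi_M^*R_\mu>0$. Since $K_M=K_{M'}$, the images of $C_\lambda$ in $Y_M$ and in $Y_{M'}$ define the same valuation of this field. So $C_\lambda$ has the same degree over both images, and $\varphi_{M*}\Delta$ is also $2a^2$ times a curve. By the projection formula,
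\[
a^2=a^2\intf{r(\lambda),r(\mu)}=\Delta\cdot\varphi_M^*R_\mu=\varphi_{M*}\Delta\cdot R_\mu\in2a^2\ZZ .
\]
This contradiction proves the first assertion.

If $\Nef(X)$ were isometric to $\Con$, each Leech root would span an extremal ray of the closed cone of curves. An extremal ray of negative square is spanned by an irreducible curve~\cite[II.4.12]{Kollar}. The second assertion follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:unimodular}]
For $k\le2$ there is a complex K3 surface with N\'eron--Severi lattice $\II_{1,8k+1}$, and its nef cone is the chamber.

For $k\ge3$ we have $\II_{1,8k+1}\cong L_{26}\oplus E_8(-1)^{k-3}$. A root orthogonal to a positive vector of $L_{26}\otimes\RR$ lies in one of the two summands. Hence $\Con$ is a face of a chamber, and every Leech root defines a wall of that chamber. If the chamber were a nef cone, the Leech roots would be represented by curves as above. This contradicts Theorem~\ref{thm:main1}.
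\end{proof}

\section{A family of Jacobians}\label{sec:construction}
From now on we work over $\CC$. The construction applies to other lattices as well, so we state the general form of Theorem~\ref{thm:main2}.

Let $\Gamma$ be a positive-definite lattice of rank $\nu$, and let $G\subset\OG(\Gamma)$ be a subgroup containing $-1$. We assume that every $G$-invariant quadratic form on $\Gamma$ is a multiple of the given one. This holds for $(\Lambda,\dotz)$, and also for $E_8$ and the Barnes--Wall lattice with their full orthogonal groups. Let $\mathcal Q$ be the real vector space of the functions
\[
\lambda\mapsto\alpha|\lambda|^2+\intf{x,\lambda}+\alpha'
\qquad(\alpha,\alpha'\in\RR,\ x\in\Gamma\otimes\RR)
\]
on $\Gamma$. It has dimension $\nu+2$.

\begin{theorem}\label{thm:general}
There is a smooth projective variety $\XX$, fibered over a smooth curve with an abelian variety as generic fiber, with the following properties.
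\begin{enumerate}[label={\rm(\roman*)}]
\item The Mordell--Weil group is $\Gamma$.
\item The map $D\mapsto(\lambda\mapsto D\cdot\sigma_\lambda)$ is an isomorphism $N^1(\XX)\cong\mathcal Q$.
\item It identifies $\Nef(\XX)$ with the cone of non-negative functions.
\item We have $\Aut(\XX)=G\ltimes\Gamma$, with its natural action on the sections.
\end{enumerate}
\end{theorem}

For $\Gamma=\Lambda$, the map $y\mapsto(\lambda\mapsto\intf{y,r(\lambda)})$ is an equivariant isomorphism $L_{26}\otimes\RR\cong\mathcal Q$. It takes $\Con$ to the cone of non-negative functions. Thus Theorem~\ref{thm:general} implies Theorem~\ref{thm:main2}.

\subsection{A surface with Picard group $\ZZ\oplus\Gamma$}
\begin{proposition}\label{prop:S}
There is a simply connected smooth projective surface $S$ with a free action of $G$ such that $\Pic S=\ZZ h\oplus\Gamma$ as a $G$-module. The class $h$ is ample and $G$-linearized, and it is orthogonal to $\Gamma$. There is $m>0$ with $\lambda\cdot\lambda=-m|\lambda|^2$ for all $\lambda\in\Gamma$.
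\end{proposition}
\begin{proof}
Let $\Sigma\subset\Gamma$ be a finite $G$-stable set that contains $0$ and a basis. We put $V:=\bigoplus_{w\in\Sigma}V_w$, where each $V_w$ is a sum of $k$ copies of the regular representation of $G$. The torus $\mathbb T$ with character group $\ZZ\oplus\Gamma$ acts on $V_w$ by the character $(1,w)$. The group $G$ acts on $V$, permuting the summands as it permutes $\Sigma$, and it normalizes $\mathbb T$.

Let $Z$ be the GIT quotient of $V$ by $\mathbb T$ for the character $(1,0)$. It is a projective variety with an action of $G$. Let $V^\circ\subset V$ be the set of vectors all of whose components are non-zero. These vectors are stable and have trivial stabilizer in $\mathbb T$. So $Z^\circ:=V^\circ/\mathbb T$ is a smooth open subset of $Z$, and its complement has codimension at least $k|G|-\nu-1$.

The space $V^\circ$ is $2$-connected. Hence $Z^\circ$ is simply connected, and $H^2(Z^\circ,\ZZ)=\ZZ\oplus\Gamma$ consists of the classes of the line bundles attached to the characters of $\mathbb T$.

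If $g\ne1$ fixes a point of $Z^\circ$, then the component of that point in $V_0$ is an eigenvector of $g$. So the fixed locus of $g$ has codimension at least $k|G|/2$. We take $k$ so large that both codimensions are at least $4$.

Let $Y\subset Z$ be the preimage of a general $3$-dimensional linear section of $Z/G$. It is a smooth projective threefold contained in $Z^\circ$, and $G$ acts freely on it. By (L), it is simply connected and $\Pic Y=\ZZ h\oplus\Gamma$. Here $h$ corresponds to the character $(1,0)$, so it is ample and linearized.

Let $S\subset Y$ be a very general invariant hypersurface of high degree. By (L) and (NL), it is simply connected and $\Pic S=\Pic Y$. Since $-1\in G$, the class $h$ is orthogonal to $\Gamma$. The intersection form on $\Gamma$ is $G$-invariant and negative-definite, which gives the last assertion.
\end{proof}

\subsection{A family of curves}\label{subsec:family}
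We put $n:=h^2$, and for $x\in\Gamma\otimes\RR$ we put
\[
\delta(x):=\min_{\lambda\in\Gamma}|\lambda-x|^2 .
\]
This is a bounded continuous function.

Let $B_0=\mathbb H/\Pi$ be a very general curve of large genus. The Fuchsian group $\Pi$ is maximal~\cite{Greenberg} and non-arithmetic, so it is its own commensurator~\cite{Margulis}. We choose a surjection $\Pi\to G$, and we let $B\to B_0$ be the corresponding \'etale cover. We put $\overline B:=B/\{\pm1\}$. Then $\Aut(\overline B)=G/\{\pm1\}$.

Let $d\ge4$ be a large integer. In particular, we require that
\begin{equation}\label{eq:d}
d-1>\frac mn\,\max_x\delta(x).
\end{equation}
Let $\mathcal C\subset S\times B$ be the divisor of a very general $G$-invariant section of $\OO(dh)\boxtimes K_B^{\,d}$. It is a smooth surface.

\begin{lemma}\label{lem:C}
Every fiber of $\mathcal C\to B$ is a smooth or one-nodal irreducible member of $|dh|$. The Jacobian $J$ of the generic fiber has geometric endomorphism ring $\ZZ$. Its group of rational points is $\Gamma$, where $\lambda$ corresponds to the restriction of $\OO_S(\lambda)$.
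\end{lemma}
\begin{proof}
The group $G$ acts freely on $B$ and $d$ is large. So, for each $b\in B$, the invariant sections restrict onto the whole space $H^0(S,\OO(dh))$ over $b$. The sections that define neither a smooth curve nor a curve with exactly one node form a subset of codimension at least $2$ in this space. Hence they do not occur in the family.

Suppose that a member of $|dh|$ is a sum $C_1+C_2$ of non-zero effective divisors, with $C_1\equiv kh+\lambda$. Then
\[
C_1\cdot C_2=k(d-k)n+m|\lambda|^2\ge d-1 .
\]
So a one-nodal member is irreducible.

The surface $S$ is simply connected, so all the first cohomology of a smooth member of $|dh|$ is vanishing cohomology. The monodromy is therefore Zariski dense in the symplectic group~\cite[4.4]{Deligne}, and the Jacobian of a very general member has endomorphism ring $\ZZ$. The fiber of $\mathcal C$ over a fixed point of $B$ is such a member. By specialization, the same holds for the geometric generic fiber.

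By (NL), we have $\Pic\mathcal C=\Pic S\oplus\Pic B$. The fibers are integral, so the Picard group of the generic fiber is $\Pic S$. Its part of degree $0$ is $\Gamma$. By Tsen's theorem, this is the group of rational points of $J$.
\end{proof}

Let $X'\to B$ be the compactified Jacobian of $\mathcal C\to B$. It parametrizes the torsion-free sheaves of rank one and degree $0$ on the fibers. It is projective with integral fibers~\cite{AK}. It is smooth, because near a sheaf that is not locally free it is the product of a smooth germ and the germ of $\mathcal C$ at the node; see~\cite{FGS}.

The sections of $X'\to B$ are the $\sigma_\lambda$ with $\lambda\in\Gamma$, given by the sheaves $\OO_{\mathcal C}(\lambda)$. Since the fibers are integral, $\Pic X'/\Pic B$ is the Picard group of $J$. By Lemma~\ref{lem:C}, this group has rank $\nu+1$. Hence
\begin{equation}\label{eq:rank}
\dim N^1(X')\le\nu+2 .
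\end{equation}

\section{The nef cone and the automorphism group}\label{sec:nef}
\subsection{Stability of the sheaves}
We regard the points of $X'$ as sheaves on $S$. They are stable, because their supports are integral. Their Chern character is
\[
v=(0,\;dh,\;-d^2n/2).
\]
We fix $x\in\Gamma\otimes\QQ$, and we use the stability conditions of Section~\ref{subsec:AG} with
\[
\beta:=x-\frac d2\,h .
\]
Then $\ch_2^\beta(v)=0$ and $Z_t(v)=\sqrt{-1}\,tdn$. We define $t_x>0$ by
\[
t_x^2=\frac{d^2}4-\frac mn\,\delta(x).
\]
By~\eqref{eq:d}, we have $t_x>d/2-1\ge d/4$.

\begin{lemma}\label{lem:semistable}
Every sheaf $F$ parametrized by $X'$ is $\sigma_{t_x}$-semistable.
\end{lemma}
\begin{proof}
Suppose that $F$ is not. Then (S2) gives $t>t_x$ and an exact sequence $0\to E\to F\to Q\to0$. The object $E$ is a sheaf of some rank $\rho\ge1$, and the kernel of the sheaf map $E\to F$ is torsion-free.

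The central charges of $E$ and $Q$ are purely imaginary, so
\[
\ch_2^\beta(E)=-\ch_2^\beta(Q)=t^2n\rho/2 .
\]
By (S1), we obtain
\begin{equation}\label{eq:bog}
h\cdot\ch_1^\beta(E)\ge tn\rho,\qquad h\cdot\ch_1^\beta(Q)\ge tn\rho .
\end{equation}
The two left-hand sides add up to $dn$, and $t>d/4$. Hence $\rho=1$.

We write $\ch_1(E)=kh+\lambda$ with $k\in\ZZ$ and $\lambda\in\Gamma$. Then~\eqref{eq:bog} reads $d/2\pm k\ge t$. Since $t>d/2-1$, we get $k=0$.

The torsion subsheaf of $E$ embeds in $F$. If it were not zero, it would have first Chern class $dh$, because $F$ has rank one on an integral curve. This would give $h\cdot\ch_1^\beta(E)>dn$, which is false. So $E$ is torsion-free, and $E=I_W(\lambda)$ for a finite subscheme $W$. Therefore
\[
\frac{t^2n}2=\ch_2^\beta(E)=\frac{d^2n}8-\frac m2|\lambda-x|^2-\operatorname{length}W\le\frac{t_x^2n}2 .
\]
This contradicts $t>t_x$.
\end{proof}

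\begin{proposition}\label{prop:nef}
The map $D\mapsto(\lambda\mapsto D\cdot\sigma_\lambda)$ is an isomorphism $N^1(X')\cong\mathcal Q$. It identifies $\Nef(X')$ with the cone of non-negative functions.
\end{proposition}
\begin{proof}
The moduli space of stable sheaves on $S$ has a quasi-universal family, which we pull back to $X'$. By Lemma~\ref{lem:semistable} and (S3), we obtain a nef class on $X'$ for each $x\in\Gamma\otimes\QQ$. We compute its degree on $\sigma_\lambda$.

The family over $\sigma_\lambda$ is $\OO_{\mathcal C}(\lambda)$. It has the resolution
\[
0\to\OO(\lambda-dh)\boxtimes K_B^{-d}\to\OO(\lambda)\boxtimes\OO_B\to\OO_{\mathcal C}(\lambda)\to0 .
\]
So its direct image on $S$ has Chern character
\[
\chi(\OO_B)\,v+(d\deg K_B)\,\ch\OO(\lambda-dh).
\]
Since $Z_t(v)$ is purely imaginary, the degree on $\sigma_\lambda$ is a positive constant times
\[
\operatorname{Re}Z_{t_x}\bigl(\OO(\lambda-dh)\bigr)
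=-\frac{d^2n}8+\frac m2|\lambda-x|^2+\frac{t_x^2n}2
=\frac m2\bigl(|\lambda-x|^2-\delta(x)\bigr).
\]
The constant does not depend on $\lambda$. Thus the function
\[
q_x(\lambda):=|\lambda-x|^2-\delta(x)
\]
comes from a nef class. So does the constant function $1$, which comes from a fiber.

These functions span $\mathcal Q$. By~\eqref{eq:rank}, the map in the statement is therefore an isomorphism onto $\mathcal Q$. The nef cone is closed, so $q_x$ is nef for every $x\in\Gamma\otimes\RR$.

A non-negative function in $\mathcal Q$ has the form $\alpha q_x+\alpha'$ with $\alpha,\alpha'\ge0$, so it is nef. Conversely, a nef class has non-negative degree on every section.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}
The group $G$ acts on $X'$, and $\Gamma$ acts by tensor product. The duality $F\mapsto\mathcal Hom(F,\OO_C)$ on the fibers $C$ of $\mathcal C$ is a further involution of $X'$, and it commutes with $G$.

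Let $\iota$ be the product of this duality and $-1\in G$. It commutes with $G$ and with $\Gamma$, and it preserves every section $\sigma_\lambda$. It acts freely, because it acts freely on $B$. We put
\[
\XX:=X'/\intf{\iota}\;\longrightarrow\;\overline B .
\]
This is a smooth projective variety. Its generic fiber is an abelian variety that becomes $J$ over $B$. Its sections are the images of the $\sigma_\lambda$, which proves (i).

By Proposition~\ref{prop:nef}, the involution $\iota$ acts trivially on $N^1(X')$. Hence pull-back identifies $N^1(\XX)$ with $N^1(X')$, and it identifies the nef cones. The degree of a class on a section is multiplied by $2$. This proves (ii) and (iii).

The group $G\ltimes\Gamma$ acts on $\XX$, and it acts faithfully on the set of sections. The element $-1\in G$ acts as the inversion of the fibers.

Let $\psi$ be any automorphism of $\XX$. An abelian variety has no non-constant map to $\overline B$, so $\psi$ induces an automorphism of $\overline B$. After composing $\psi$ with an element of $G$, we may assume that this automorphism is trivial. After composing with a translation, we may also assume that $\psi$ preserves the zero section. By Lemma~\ref{lem:C}, $\psi$ is then $\pm1$ on the generic fiber. This proves (iv). \qed

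\begin{proof}[Proof of Corollary~\ref{cor:quotient}]
Since $\vep\ne\pm1$, the element $\vep$ acts freely on $\overline B$. Hence $\gamma$ acts freely on $\XX$. Pull-back identifies the nef cone of $\mathbb Y:=\XX/\intf{\gamma}$ with the invariant part of $\Nef(\XX)$.

An automorphism of $\mathbb Y$ induces an automorphism of $\overline B/\intf{\vep}$. The latter is given by an element of the commensurator of $\Pi$, that is, by an element of $\Pi$. It therefore lifts to $\overline B$. Since $\XX$ is the fiber product of $\mathbb Y$ and $\overline B$ over $\overline B/\intf{\vep}$, the automorphism of $\mathbb Y$ lifts to $\XX$. The lift commutes with $\gamma$. Conversely, every element of $\Cen(\dotinf,\gamma)$ descends to $\mathbb Y$.
\end{proof}

\begin{remark}\label{rem:dim}
A variety with the properties of Theorem~\ref{thm:main2} cannot be a surface, even though these properties do not mention the intersection form.

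Suppose that it is a surface. By (ii) and translation invariance, we have
\[
\sigma_\lambda\cdot\sigma_\mu=\frac m2|\lambda-\mu|^2-\chi
\]
for some constants $m>0$ and $\chi$. Taking $|\lambda-\mu|^2=4$ gives $\chi\le2m$.

Let $\lambda,\lambda'$ be opposite vertices of a hole $c$, and let $\Phi$ be the class of a fiber. The class
\[
\sigma_\lambda+\sigma_{\lambda'}+(2\chi-4m)\Phi
\]
has degree $m(|\mu-c|^2-2)\ge0$ on $\sigma_\mu$, so it is nef by (iii). Its square is $4\chi-8m$, whence $\chi\ge2m$. Thus $\sigma_\lambda\cdot\sigma_\mu=m\intf{r(\lambda),r(\mu)}$, which contradicts Theorem~\ref{thm:main1}.
\end{remark}

\end{document}
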